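\documentclass[10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{introthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hyp}{Hyp}

\title{Hypersheaves and bases: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Dyckerhoff, Heine, and Schneider showed that hypersheaves on a topological
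    space, with values in any $\infty$-category with limits, are the same as
    hypersheaves on a basis. We deduce their theorem from one filling property
    for simplices and one commutative square of limits.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The presheaf of singular cochains on a manifold is easy to describe on open
disks, where it is constant up to quasi-isomorphism. One would like to recover
its remaining values by gluing. As two disks need not meet in a disk, the gluing
is organized by {\em hypercoverings} \cite{verdier}: intersections are covered
by disks, the resulting overlaps are covered again, and so forth. This makes
sense for any basis $\cB$ of a space $X$. A presheaf on $\cB$ is a {\em
hypersheaf} if it satisfies descent for the hypercoverings of basic opens by
basic opens, and hypersheaves on $X$ are the case in which every open is basic.
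The purpose of this note is to give a short proof of the following result of
Dyckerhoff, Heine, and Schneider \cite{dhs:bases}.

\begin{introthm}
    Suppose that $\cB$ is any basis of a topological space $X$ and that $\cC$ is
    any $\infty$-category with small limits. Restricting to basic opens defines
    an equivalence $\Hyp(X,\cC) \simeq \Hyp(\cB,\cC)$ between the
    $\infty$-categories of $\cC$-valued hypersheaves on $X$ and on $\cB$.
\end{introthm}

The proof computes one limit in two ways. To a hypercovering $(K,\cU)$ we attach
its {\em incidence category}, whose objects are the pairs $(\sigma,B)$ of a
simplex $\sigma$ of $K$ and a basic open $B \subset \cU(\sigma)$. The projection
to $\sigma$ relates the limit over this category to hyperdescent, and the
projection to $B$ relates it to Kan extension from $\cB$. The only step that is
not formal is Proposition \ref{prop:refinement}, which says that the incidence
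category receives a coinitial functor from a basic hypercovering.

The closest earlier argument is that of \cite[\S 4]{dhs:bases}. From it we take
the strategy of Kan extending along two functors, the basic refinement of a
hypercovering, and the idea of filling a boundary with a prescribed basic open,
which is applied there to the refinement of the trivial hypercovering. The
intermediate category of that proof records a basic open for every face of a
simplex. It is compared with the refinement by passing to symmetric simplicial
sets, and this rests on an induction using Lurie's van Kampen theorem
\cite[\S 3]{dhs:bases}. Our observation is that, if just one basic open is
recorded, the comparison becomes a single lifting problem, and the slices of the
second projection are themselves incidence categories. Symmetrization,
categorification, and the van Kampen theorem all drop out, and the two
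directions of the theorem follow from the same square.

Two further precedents should be mentioned. Proposition \ref{prop:refinement} is
a relative analogue of Macpherson's conversion of a poset-indexed atlas into a
hypercovering with the same limits \cite{macpherson}. The Kan extension along
the first projection appears, for constructible presheaves, in the proof of
\cite[Proposition A.2.10]{dhs:polynomials}.

There is also a topos-theoretic route, due to Aoki \cite[Theorem A.6]{aoki}, who
reports that Lurie suggested an argument by hypercoverings. See
\cite[Proposition 2.22]{portayu} and \cite[\S 3.12]{bgh} for related statements,
and \cite[Proposition A.3.11]{mann} for general coefficients. Aoki's theorem
applies to all $\infty$-sites, but it concerns hypercomplete objects of
$\infty$-topoi. To obtain the statement above from it, one needs in addition the
theorem that hypercompleteness is equivalent to hyperdescent \cite{dhi,tv}, both
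on $X$ and on $\cB$. The proof below does not use that theorem, nor
sheafification, $\infty$-connective maps, or a reduction to presheaves of
spaces. Its only inputs are the four textbook facts listed in
\S\ref{sec:conventions}, none of which involves descent.

\section{Conventions}
\label{sec:conventions}

The space $X$, the basis $\cB$, and the $\infty$-category $\cC$ are as in the
Theorem. We write $\cO(X)$ for the poset of opens, and $\cB/U$ for the poset of
basic opens contained in an open $U$. All index categories are small ordinary
categories. The category of simplices $\Delta/K$ of a simplicial set $K$ has a
morphism $\theta^*\sigma \to \sigma$ for each $\sigma \in K_m$ and each $\theta:
[n] \to [m]$ in $\Delta$. The face of $\sigma$ spanned by a nonempty subset $A
\subset [m]$ is written $\sigma|A$.

We call $f: I \to J$ {\em coinitial} if all slice categories $f/j$ are weakly
contractible. Left adjoints are coinitial, because their slices have final
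objects.

Consider a presheaf $\cF: \cO(X)^{\op} \to \cC$ and diagrams $a: I \to
\cO(X)^{\op}$ and $b: J \to \cO(X)^{\op}$. A functor $f: I \to J$ with $a(i)
\subset b(f(i))$ for all $i$ induces a map
\[
    f^*: \lim_J \cF \circ b \longrightarrow \lim_I \cF \circ a,
\]
compatibly with composition of such functors. Every map between limits below is
of this form, where a value $\cF(U)$ counts as a limit over a point. We use the
following facts.

\begin{enumerate}[label=(\Alph*)]
    \item\label{f:coinitial} If $f$ is coinitial and $a = b \circ f$, then $f^*$
        is an equivalence \cite[4.1.3.1, 4.1.1.8]{htt}.

    \item\label{f:kan} If $\cF(b(j)) \to \lim_{j/f} \cF \circ a$ is an
        equivalence for every $j \in J$, then so is $f^*$. Indeed, the
        hypothesis says that $\cF \circ b$ is the right Kan extension of $\cF
        \circ a$ along $f$, and right Kan extensions along $I \to J \to *$
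        compose (\cite[\S 4.3.3]{htt}, \cite[\S 6.4]{cisinski}).

    \item\label{f:extension} Say that $\cF$ is {\em extended from $\cB$} if
        $\cF(U) \to \lim_{(\cB/U)^{\op}} \cF$ is an equivalence for every open
        $U$. Restriction is an equivalence from the $\infty$-category of these
        presheaves to $\Fun(\cB^{\op},\cC)$ \cite[4.3.2.15]{htt}.

    \item\label{f:simplices} For a simplicial set $M$, the nerve of $\Delta/M$
        is weakly equivalent to $M$ \cite[18.9.3]{hirschhorn}. In particular, it
        is weakly contractible if there is a trivial Kan fibration $M \to
        \Delta^m$.
\end{enumerate}

\section{Refinement of hypercoverings}
\label{sec:refinement}

In this section, we construct the basic hypercovering that computes limits over
an incidence category. Fix an open $U \subset X$. A {\em filler} of a map $\tau:
\partial\Delta^n \to K$ is an $n$-simplex of $K$ with boundary $\tau$. Given a
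functor $\cU: \Delta/K \to \cO(U)^{\op}$, we put
\[
    \cU^{\cap}(\tau) = \bigcap_{i=0}^n \cU(\partial_i \tau)
    \quad \text{if } n > 0,
    \qquad
    \cU^{\cap}(\tau) = U \quad \text{if } n = 0.
\]

\begin{defi}
    \label{def:hypercovering}
    The pair $(K,\cU)$ is a {\em hypercovering} of $U$ if
    \begin{equation}
        \label{eq:hypercovering}
        \cU^{\cap}(\tau) = \bigcup_{\sigma \text{ fills } \tau} \cU(\sigma)
    \end{equation}
    for all $n \geq 0$ and all $\tau: \partial\Delta^n \to K$. It is {\em basic}
    if $\cU$ takes values in $\cB$.
\end{defi}

The inclusion $\supset$ in \eqref{eq:hypercovering} holds for every functor
$\cU$.

\begin{exa}
    \label{exa:hypercoverings}
    The constant functor with value $U$ on $\Delta/\Delta^0$ is a hypercovering
    of $U$. If $(K,\cU)$ is any hypercovering of $U$ and $V \subset U$ is open,
    then intersecting \eqref{eq:hypercovering} with $V$ shows that $\cU \cap V:
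    \sigma \mapsto \cU(\sigma) \cap V$ defines a hypercovering of $V$.
\end{exa}

\begin{defi}
    The {\em incidence category} of a hypercovering $(K,\cU)$ of $U$ is the full
    subcategory
    \[
        T(\cU) = \{ (\sigma,B) \mid B \subset \cU(\sigma) \}
        \;\subset\; \Delta/K \times (\cB/U)^{\op}.
    \]
    Its projections are denoted by $p: T(\cU) \to \Delta/K$ and $q: T(\cU) \to
    (\cB/U)^{\op}$.
\end{defi}

\begin{prop}
    \label{prop:refinement}
    For every hypercovering $(K,\cU)$ of $U$, there are a simplicial set $L$ and
    a coinitial functor $\varphi: \Delta/L \to T(\cU)$ such that $(L, q \circ
    \varphi)$ is a basic hypercovering of $U$.
\end{prop}
\begin{proof}
    We take for $L$ the simplicial set called $K^{\cB}$ in \cite{dhs:bases}. An
    $n$-simplex is a pair $\lambda = (\sigma,O)$, where $\sigma \in K_n$ and $O$
    is an inclusion-reversing map from the nonempty subsets of $[n]$ to $\cB$
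    with $O(A) \subset \cU(\sigma|A)$ for all $A$. A simplicial operator acts by
    \[
        \theta^*(\sigma,O) = (\theta^*\sigma,\; A \mapsto O(\theta(A))).
    \]
    The result is again such a pair, since $(\theta^*\sigma)|A$ is a pullback of
    $\sigma|\theta(A)$. Setting $\pi(\lambda) = \sigma$ and $\cV(\lambda) =
    O([n])$ defines a simplicial map $\pi: L \to K$ and a functor $\cV: \Delta/L
    \to (\cB/U)^{\op}$. We put $\varphi(\lambda) = (\pi(\lambda),\cV(\lambda))$.
    Both assertions will follow from this filling property:
    \begin{itemize}
        \item[$(*)$] Let $\tau: \partial\Delta^n \to L$, let $\sigma$ be a
            filler of $\pi\tau$, and let $B \subset \cU(\sigma) \cap
            \cV^{\cap}(\tau)$ be a basic open. Then $\tau$ has a filler
            $\lambda$ with $\varphi(\lambda) = (\sigma,B)$.
    \end{itemize}
    To prove $(*)$, put $O([n]) = B$ and $O(A) = \cV(\tau|A)$ for nonempty $A
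    \subsetneq [n]$. The hypotheses ensure that $\lambda = (\sigma,O)$ belongs
    to $L_n$. Its boundary is $\tau$, because a simplex of $L$ is determined by
    its image in $K$ together with the values of $\cV$ on all of its faces,
    itself included.

    {\em The pair $(L,\cV)$ is a hypercovering.} Let $\tau: \partial\Delta^n \to
    L$. Since $\cV^{\cap}(\tau) \subset \cU^{\cap}(\pi\tau)$, condition
    \eqref{eq:hypercovering} for $\cU$ gives
    \[
        \cV^{\cap}(\tau) = \bigcup_{\sigma \text{ fills } \pi\tau}
        \bigl( \cU(\sigma) \cap \cV^{\cap}(\tau) \bigr).
    \]
    Each term on the right is a union of basic opens. By $(*)$, each of these is
    $\cV(\lambda)$ for a filler $\lambda$ of $\tau$.

    {\em The functor $\varphi$ is coinitial.} Let $(\sigma,B) \in T(\cU)$ with
    $\sigma \in K_m$. By definition, the slice $\varphi/(\sigma,B)$ is the
    category of simplices of the simplicial subset $M \subset \Delta^m \times L$
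    given by
    \[
        M_n = \{ (\theta,\lambda) \mid \pi(\lambda) = \theta^*\sigma
        \text{ and } B \subset \cV(\lambda) \}.
    \]
    By \ref{f:simplices}, it is enough to see that $M \to \Delta^m$ is a trivial
    Kan fibration. A lifting problem against $\partial\Delta^n \subset \Delta^n$
    consists of maps $\theta: [n] \to [m]$ and $\tau: \partial\Delta^n \to L$
    such that $\theta^*\sigma$ fills $\pi\tau$ and $B \subset \cV^{\cap}(\tau)$.
    (For $n = 0$, the last condition is just $B \subset U$.) As $B \subset
    \cU(\sigma) \subset \cU(\theta^*\sigma)$, property $(*)$ provides a filler
    $\lambda$ of $\tau$ with $\varphi(\lambda) = (\theta^*\sigma,B)$. The
    simplex $(\theta,\lambda) \in M_n$ solves the lifting problem.
\end{proof}

\section{Hyperdescent}
\label{sec:hyperdescent}

\begin{defi}
    A presheaf $\cF$ satisfies {\em descent} for a hypercovering $(K,\cU)$ of
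    $U$ if the map
    \[
        \cF(U) \longrightarrow \lim_{\Delta/K} \cF \circ \cU
    \]
    is an equivalence. The full subcategory $\Hyp(\cB,\cC) \subset
    \Fun(\cB^{\op},\cC)$ of {\em hypersheaves on $\cB$} consists of the
    presheaves satisfying descent for all basic hypercoverings of all basic
    opens. We put $\Hyp(X,\cC) = \Hyp(\cO(X),\cC)$.
\end{defi}

\begin{lem}
    \label{lem:incidence}
    Suppose that $\cF: \cO(X)^{\op} \to \cC$ satisfies descent for the basic
    hypercoverings of an open $U$. Then, for every hypercovering $(K,\cU)$ of
    $U$, the map $\cF(U) \to \lim_{T(\cU)} \cF \circ q$ is an equivalence.
\end{lem}
\begin{proof}
    Take $\varphi$ as in Proposition \ref{prop:refinement}. Then $\varphi^*$ is
    an equivalence by \ref{f:coinitial}, and its composite with the given map is
    the descent map of the basic hypercovering $(L, q \circ \varphi)$.
\end{proof}

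\begin{thm}
    For every basis $\cB$ of a topological space $X$ and every $\infty$-category
    $\cC$ with small limits, the functor
    \[
        \Hyp(X,\cC) \longrightarrow \Hyp(\cB,\cC), \qquad
        \cF \mapsto \cF|\cB^{\op},
    \]
    is an equivalence.
\end{thm}
\begin{proof}
    Hypersheaves on $X$ restrict to hypersheaves on $\cB$ by definition. Fix a
    presheaf $\cF$ on $X$ with $\cF|\cB^{\op} \in \Hyp(\cB,\cC)$. In view of
    \ref{f:extension}, we have to prove that $\cF$ lies in $\Hyp(X,\cC)$ exactly
    when it is extended from $\cB$.

    Any hypercovering $(K,\cU)$ of an open $U$ gives a square
    \[
    \begin{tikzcd}
        \cF(U) \arrow[r, "d"] \arrow[d, "e"']
            & \lim_{\Delta/K} \cF \circ \cU \arrow[d, "p^*"] \\
        \lim_{(\cB/U)^{\op}} \cF \arrow[r, "q^*"']
            & \lim_{T(\cU)} \cF \circ q.
    \end{tikzcd}
    \]
    It commutes, since both composites are induced by $T(\cU) \to *$.

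    The map $q^*$ is always an equivalence. Indeed, for $B \in \cB/U$, the slice
    $B/q$ consists of the pairs $(\sigma,B')$ with $B' \subset \cU(\sigma) \cap
    B$, so that
    \[
        B/q = T(\cU \cap B).
    \]
    As $B$ is basic, Lemma \ref{lem:incidence} applies to the hypercovering
    $(K,\cU \cap B)$ of $B$ from Example \ref{exa:hypercoverings}. Thus $\cF(B)
    \to \lim_{B/q} \cF \circ q$ is an equivalence, and \ref{f:kan} gives the
    claim.

    Suppose that $\cF \in \Hyp(X,\cC)$. Given an open $U$, form the square for
    the constant hypercovering of $U$. The composite $q^* \circ e$ is an
    equivalence by Lemma \ref{lem:incidence}, hence so is $e$. Therefore $\cF$
    is extended from $\cB$.

    Suppose instead that $\cF$ is extended from $\cB$, and let $(K,\cU)$ be any
    hypercovering of any open $U$. Then $e$ is an equivalence. For a simplex
    $\sigma$ of $K$, the objects of $\sigma/p$ are the pairs $(\sigma \to
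    \sigma', B)$ with $B \in \cB/\cU(\sigma')$. The functor
    \[
        (\cB/\cU(\sigma))^{\op} \longrightarrow \sigma/p, \qquad
        B \mapsto (\id_\sigma,B),
    \]
    is left adjoint to $(\sigma \to \sigma', B) \mapsto B$, and hence coinitial.
    By \ref{f:coinitial} and the assumption on $\cF$, the map $\cF(\cU(\sigma))
    \to \lim_{\sigma/p} \cF \circ q$ is an equivalence. So $p^*$ is an
    equivalence by \ref{f:kan}. Since $e$, $q^*$, and $p^*$ are equivalences, so
    is $d$, and $\cF$ is a hypersheaf on $X$.
\end{proof}

\begin{thebibliography}{BGH20}

\bibitem[Aok23]{aoki}
K.~Aoki.
\newblock Tensor triangular geometry of filtered objects and sheaves.
\newblock {\em Math. Z.}, 303:Paper No. 62, 2023.

\bibitem[BGH20]{bgh}
C.~Barwick, S.~Glasman, and P.~Haine.
\newblock Exodromy.
\newblock {\em arXiv:1807.03281}, 2020.

\bibitem[Cis19]{cisinski}
D.-C. Cisinski.
\newblock {\em Higher categories and homotopical algebra}, volume 180 of {\em
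Cambridge Studies in Advanced Mathematics}.
\newblock Cambridge University Press, 2019.

\bibitem[DHI04]{dhi}
D.~Dugger, S.~Hollander, and D.~C. Isaksen.
\newblock Hypercovers and simplicial presheaves.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 136:9--51, 2004.

\bibitem[DHS25]{dhs:bases}
T.~Dyckerhoff, T.~Heine, and S.~Schneider.
\newblock Hypersheaves and bases.
\newblock {\em arXiv:2506.14007}, 2025.

\bibitem[DHS26]{dhs:polynomials}
T.~Dyckerhoff, T.~Heine, and S.~Schneider.
\newblock Sheaves on polynomials and polynomial sheaves.
\newblock {\em arXiv:2610.36314}, 2026.

\bibitem[Hir03]{hirschhorn}
P.~S. Hirschhorn.
\newblock {\em Model categories and their localizations}, volume~99 of {\em
Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, 2003.

\bibitem[Lur09]{htt}
J.~Lurie.
\newblock {\em Higher topos theory}, volume 170 of {\em Annals of Mathematics
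Studies}.
\newblock Princeton University Press, 2009.

\bibitem[Mac20]{macpherson}
A.~W. Macpherson.
\newblock An alternative to hypercovers.
\newblock {\em arXiv:2008.11912}, 2020.

\bibitem[Man22]{mann}
L.~Mann.
\newblock A $p$-adic 6-functor formalism in rigid-analytic geometry.
\newblock {\em arXiv:2206.02022}, 2022.

\bibitem[PY16]{portayu}
M.~Porta and T.~Y. Yu.
\newblock Higher analytic stacks and GAGA theorems.
\newblock {\em Adv. Math.}, 302:351--409, 2016.

\bibitem[TV05]{tv}
B.~To{\"e}n and G.~Vezzosi.
\newblock Homotopical algebraic geometry I: Topos theory.
\newblock {\em Adv. Math.}, 193:257--372, 2005.

\bibitem[Ver72]{verdier}
J.-L. Verdier.
\newblock Cohomologie dans les topos.
\newblock In {\em Th{\'e}orie des topos et cohomologie {\'e}tale des
sch{\'e}mas} (SGA 4), Expos{\'e} V. Springer, 1972.

\end{thebibliography}

\end{document}
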